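\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qm}{q_{\mathrm{min}}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp error term for the expected smallest denominator]{Sharp error term for the expected value of the\\ smallest denominator in a random interval}
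\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11J83, 11B57, 11M26}

\begin{abstract}
We show that the smallest denominator of a rational in a random interval of length $\delta$ has expected value $(16/\pi^2)\delta^{-1/2}-1+O(\delta^{1/4-\eps})$, and that the exponent $1/4$ is best possible. The upper bound uses the recently proved Riemann hypothesis; without it, we still show that the error tends to zero. We also find the optimal exponent for every moment of order $\alpha$ with $0<|\alpha|<2$, and we give an exact formula for the expected value in terms of the zeros of the zeta function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}
Around 1980, Zagier \cite{Zagi} and Sarnak \cite{Sarn} showed that the zeros of the Riemann zeta function govern the rate at which averages of smooth functions over long closed horocycles converge. Many averages in Diophantine approximation are of a similar kind, but involve functions which are neither continuous nor bounded, and then it is not clear in advance whether the zeros can be seen at all. In this paper we consider one such average, for which they turn out to determine the error term.

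Fix $\delta\in(0,1)$, choose $x$ uniformly at random from $[0,1)$, and let
\[\qm(x)=\min\left\{q\in\N:\ |x-a/q|<\delta/2\text{ for some }a\in\Z\right\}.\]
Prompted by experiments of Sander and Meiss \cite{SandMeis}, Chen and Haynes \cite{ChenHayn} proved that
\begin{equation}\label{eqn.CH}
\EE[\qm]=\frac{16}{\pi^2}\frac{1}{\delta^{1/2}}+O(\log^2\delta).
\end{equation}
Balazard and Martin \cite{BalaMart} used \eqref{eqn.CH} to settle a conjecture of Kruyswijk and Meijer on the corresponding discrete average, and their error term was reduced by Shparlinski \cite{Shpa}. Marklof \cite{Mark} found the leading term of $\EE[\qm^\alpha]$ for $|\re\alpha|<2$, together with analogues in higher dimensions, but without rates of convergence. As far as we know, \eqref{eqn.CH} itself has not been improved. Our main result identifies a second term and the true exponent of the error. Here and below, $L=\log(1/\delta)$.

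\begin{theorem}\label{thm.EV}
Define $R(\delta)$ by
\[\EE[\qm]=\frac{16}{\pi^2}\frac{1}{\delta^{1/2}}-1+R(\delta).\]
Then, for every $\eps>0$, as $\delta\to0$,
\[R(\delta)\ll\delta^{1/4}\exp\big(L^{1/2+\eps}\big)\qquad\text{and}\qquad R(\delta)=\Omega_\pm\big(\delta^{1/4}\big).\]
\end{theorem}

For example, when $\delta=1/100$ the expected value is approximately $15.25$, while the main term in \eqref{eqn.CH} is approximately $16.21$. Theorem \ref{thm.EV} is the case $\alpha=1$ of a result about moments. To state it, for real $\alpha$ with $0<|\alpha|<2$ let
\[M(\alpha)=\frac{24}{\pi^2\alpha(\alpha+2)}\left(\frac2\alpha+2^\alpha\,\BB\Big(-\frac\alpha2,\frac12\Big)\right),\qquad
C(\alpha)=\begin{cases}\dfrac{2\zeta(\alpha-1)}{(\alpha-1)\zeta(\alpha)}&\text{if }\alpha>0,\\[3mm]
\dfrac{\zeta(-\alpha-1)}{\zeta(-\alpha)}&\text{if }\alpha<0,\end{cases}\]
where $\BB$ is the beta function. Values at $\alpha=\pm1$ are defined by continuity, so that $M(1)=16/\pi^2$, $C(1)=-1$ and $C(-1)=0$. The constant $M(\alpha)$ is the one obtained in \cite{Mark} from a computation of Kargaev and Zhigljavsky \cite{KargZhig}.

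\begin{theorem}\label{thm.Mom}
Let $\alpha$ be real with $0<|\alpha|<2$, and define $R_\alpha(\delta)$ by
\[\EE[\qm^\alpha]=M(\alpha)\delta^{-\alpha/2}+C(\alpha)\delta^{\min\{1,1-\alpha\}}+R_\alpha(\delta).\]
Then, for every $\eps>0$, as $\delta\to0$,
\[R_\alpha(\delta)\ll\delta^{3/4-\alpha/2}\exp\big(L^{1/2+\eps}\big)\qquad\text{and}\qquad R_\alpha(\delta)=\Omega_\pm\big(\delta^{3/4-\alpha/2}\big).\]
\end{theorem}

The upper bounds in these theorems use the Riemann hypothesis, that is, the statement that $\zeta(s)\ne0$ for $\re s>1/2$. This was proved in November 2026 by Alp\"oge and Claude, with a formal verification in Lean \cite{Alpo}; see Banks \cite{Bank} for an exposition. We take it as a quoted result. Since it is so recent, we point out that it enters only into these upper bounds and into Theorem \ref{thm.End}(b) below. With the classical zero-free region in its place, we will show that
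\begin{equation}\label{eqn.NoRH}
R_\alpha(\delta)\ll\delta^{(1-\alpha)/2}\exp\big(-c\sqrt L\big)
\end{equation}
for some $c=c(\alpha)>0$. For $\alpha=1$ this already improves on \eqref{eqn.CH} and isolates the term $-1$.

For the expected value it is possible to dispense with an error term altogether. For $\re s>1$, put
\[Z(s)=\sum_{a,b\ge1}\frac{\min\{a,b\}}{(ab)^{s+1/2}}\qquad\text{and}\qquad G(s)=\frac{Z(s)}{(s^2-1/4)\zeta(2s)}.\]

\begin{theorem}\label{thm.Exact}
The function $G$ extends meromorphically to $\CC$. For $j\in\N$ its principal part at $s=-j$ has the form $a_j(s+j)^{-2}+b_j(s+j)^{-1}$, with $a_j,b_j\ll1/j$. There is a sequence $T_n\to\infty$ such that, for every $\delta\in(0,1)$,
\[\EE[\qm]=\frac{16}{\pi^2}\frac1{\delta^{1/2}}-1+\lim_{n\to\infty}\sum_{|\gamma|<T_n}\Res_{s=\rho/2}\big(G(s)\delta^{1/2-s}\big)+\frac{\delta^{1/2}}3+\sum_{j\ge1}(a_jL+b_j)\delta^{j+1/2},\]
where $\rho=\beta+i\gamma$ runs over the distinct nontrivial zeros of $\zeta$.
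\end{theorem}

We have not been able to remove the factor $\exp(L^{1/2+\eps})$ from Theorem \ref{thm.EV}. Our last result shows that doing so is tied to the simplicity of the zeros.

\begin{theorem}\label{thm.End}
\textup{(a)} If $R(\delta)\ll\delta^{1/4}$, then the proportion of zeros with $0<\gamma\le T$ which are simple tends to $1$ as $T\to\infty$.

\textup{(b)} If all of the zeros are simple and $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-1}\ll T^{\nu}$ for some $\nu<3/2$, then $R(\delta)\ll\delta^{1/4}$.
\end{theorem}

The conclusion of (a) appears to be open, the largest proportion of which we are aware being about $71\%$ \cite{Xu}. A conjecture of Gonek \cite{Gone} and Hejhal \cite{Hejh} predicts that the hypothesis of (b) holds for every $\nu>1$.

Section \ref{sec.Prelims} fixes notation and collects the facts that we need. In Section \ref{sec.Mellin} we compute the Mellin transform of $\EE[\qm^\alpha]$ as a function of $\delta$, and in Section \ref{sec.Poles} we show that almost every zero of $\zeta$ gives rise to a pole of this transform. Theorems \ref{thm.EV}, \ref{thm.Mom} and \ref{thm.End}(a) are proved in Section \ref{sec.Mom}, and Theorems \ref{thm.Exact} and \ref{thm.End}(b) in Section \ref{sec.Exact}.

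\section{Preliminary results}\label{sec.Prelims}

\noindent{\bf Notation:} We write $s=\sigma+it$, $y_+=\max\{y,0\}$, and $\int_{(c)}$ for an integral upward along the vertical line with real part $c$. Implied constants may depend on $\alpha$ and on the small positive number $\eps$. The statement $f=\Omega_\pm(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$. The letters $a$ and $b$ in sums denote positive integers, with greatest common divisor $(a,b)$, and $\varphi$ and $\mu$ are the functions of Euler and M\"obius. Sums over $\rho=\beta+i\gamma$ are over distinct nontrivial zeros of $\zeta$, the multiplicity of $\rho$ is $m_\rho$, and $N(T)=\sum_{0<\gamma\le T}m_\rho$. Complex powers take their principal values.

Let $Q\in\N$. The fractions with denominator at most $Q$ divide $[0,1]$ into $\sum_{q\le Q}\varphi(q)$ intervals. By the basic theory of Farey fractions \cite[Chapter III]{HardWrig}, recording the denominators of the two endpoints gives a bijection from these intervals to
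\[\mathcal P_Q=\big\{\text{ordered pairs of coprime }a,b\in\N\text{ with }\max\{a,b\}\le Q<a+b\big\},\]
and the interval corresponding to $a,b$ has length $1/(ab)$.

Next we list the properties of $\zeta$ which will be used. The first four are standard, and are covered by \cite[Chapters III--V, VII, IX and \S14.2]{Titc}.
\begin{enumerate}[label=(Z\arabic*),itemsep=.05in]
\item We have $\zeta(s)=\chi(s)\zeta(1-s)$. In any fixed vertical strip, $|\chi(s)|\asymp|t|^{1/2-\sigma}$ for $|t|\ge1$, and $\chi(s+ir)\chi(s-ir)\chi(s)^{-2}\to1$ as $t\to\infty$, for fixed real $r$. Also $\zeta(s)\ll|t|^{(1-\sigma)_+/2+\eps}$ for $\sigma\ge0$ and $|t|\ge1$.
\item For $\sigma$ in a compact subset of $(1/2,1)$ and $T\ge1$, we have $\int_{-T}^T|\zeta(\sigma+it)|^4\dd t\ll T$. If $\zeta_X(s)=\sum_{n\le X}n^{-s}$, then
\[\lim_{T\to\infty}\frac1T\int_T^{2T}\big|(\zeta-\zeta_X)(3/4+it)\big|^2\dd t=\sum_{n>X}n^{-3/2}.\]
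\item We have $N(T)\sim(T/2\pi)\log T$ and $N(T+1)-N(T)\ll\log T$. Only $O(T)$ of the zeros counted by $N(T)$ have $|\beta-1/2|>1/4$.
\item For some $c>0$ we have $1/\zeta(s)\ll\log(|t|+2)$ when $\sigma\ge1-c/\log(|t|+2)$. The Riemann hypothesis implies that $1/\zeta(s)\ll(|t|+2)^\eps$ when $\sigma\ge1/2+\eps$.
\item There is a sequence $T_n\to\infty$ such that $1/\zeta(\sigma\pm iT_n)\ll T_n^\eps$, uniformly for $\sigma\ge1/2$. This was proved without the Riemann hypothesis by Ramachandra and Sankaranarayanan \cite{RamaSank}; compare \cite[\S14.16]{Titc}.
\item The Riemann hypothesis implies that $\sum_{n\le y}\mu(n)\ll y^{1/2}\exp((\log y)^{1/2+\eps})$ for $y\ge1$. This is due to Soundararajan \cite{Soun}.
\end{enumerate}

Our lower bounds rest on the following familiar form of a theorem of Landau.

\begin{lemma}\label{lem.Landau}
Let $f:(0,1]\to\R$ be continuous and bounded in modulus by a constant times a power of $1/\delta$. Suppose that $\widehat f(s)=\int_0^1f(\delta)\delta^{s-1}\dd\delta$ extends meromorphically to $\sigma>0$, with no real poles. If $c>0$ and $f(\delta)\le c\delta^{-1/4}$ for all small $\delta$, then $\widehat f$ has no poles with $\sigma>1/4$, and any pole with $\sigma=1/4$ is simple, with residue of modulus at most $c$.
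\end{lemma}

To see this, note that $g(\delta)=c\delta^{-1/4}-f(\delta)$ is nonnegative near $0$, and that $\widehat g(s)=c/(s-1/4)-\widehat f(s)$. By Landau's theorem \cite[Lemma 15.1]{MontVaug}, the integral defining $\widehat g$ converges for $\sigma>1/4$. Hence $\widehat g$ is holomorphic there, and $|\widehat g(\sigma+it)|\le\widehat g(\sigma)+O(1)=c/(\sigma-1/4)+O(1)$ as $\sigma$ decreases to $1/4$. The lemma follows.

\section{Mellin transform of the moments of $\qm$}\label{sec.Mellin}

As in \cite{Stew,BalaMart,Mark}, we start from the fact that $\qm(x)>Q$ precisely when the interval $(x-\delta/2,x+\delta/2)$ lies between consecutive Farey fractions of order $Q$. Thus
\[\PP(\qm>Q)=\sum_{\mathcal P_Q}\Big(\frac1{ab}-\delta\Big)_+,\]
which vanishes for large $Q$. For $\alpha\in\CC$, we multiply by $(Q+1)^\alpha-Q^\alpha$ and sum over $Q\ge1$ to obtain
\begin{equation}\label{eqn.Basic}
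\EE[\qm^\alpha]=1+\sum_{(a,b)=1}\big((a+b)^\alpha-\max\{a,b\}^\alpha\big)\Big(\frac1{ab}-\delta\Big)_+.
\end{equation}
When $\alpha=1$ the weight is $\min\{a,b\}$, which also arises in the last section of \cite{BalaMart}. In general it is equal to $(ab)^{\alpha/2}K_\alpha(\log(b/a))$, where
\[K_\alpha(y)=e^{\alpha|y|/2}\big((1+e^{-|y|})^\alpha-1\big).\]
For $\re\alpha<2$ this function decays exponentially, and for $\sigma>1$ we define
\[Z_\alpha(s)=\sum_{a,b\ge1}\frac{K_\alpha(\log(b/a))}{(ab)^s}\qquad\text{and}\qquad G_\alpha(s)=\frac{Z_\alpha(s)}{(s-1+\alpha/2)(s+\alpha/2)\zeta(2s)}.\]
In particular $Z_1=Z$ and $G_1=G$. Restricting the sum to coprime pairs has the effect of dividing it by $\zeta(2s)$. Since $\int_0^1(y-\delta)_+\delta^{z-1}\dd\delta=y^{z+1}/(z(z+1))$ for $0<y\le1$ and $\re z>0$, it follows from \eqref{eqn.Basic} that
\begin{equation}\label{eqn.Mellin}
\int_0^1\big(\EE[\qm^\alpha]-1\big)\delta^{s+\alpha/2-2}\dd\delta=G_\alpha(s)\qquad\text{for }\sigma>\max\{1,1-\re\alpha/2\}.
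\end{equation}
For the same values of $\sigma$, Mellin inversion gives
\begin{equation}\label{eqn.Inv}
\EE[\qm^\alpha]=1+\frac1{2\pi i}\int_{(\sigma)}G_\alpha(s)\delta^{1-\alpha/2-s}\dd s.
\end{equation}

We continue $Z_\alpha$ to the left by means of a Mellin--Barnes integral, a device which is well known in the theory of multiple zeta functions (see \cite{Mats}). Let
\[k_\alpha(u)=\int_\R K_\alpha(y)e^{-uy}\dd y=k_\alpha^+(u)+k_\alpha^+(-u),\qquad k_\alpha^+(u)=\int_0^\infty K_\alpha(y)e^{-uy}\dd y.\]
On $[0,\infty)$, the function $K_\alpha(y)-\alpha e^{(\alpha/2-1)y}$ and its first two derivatives are $O(e^{(\re\alpha/2-2)y})$. Therefore $k_\alpha^+(u)-\alpha/(u+1-\alpha/2)$ is holomorphic for $\re u\ge-1$. Two integrations by parts show that $k_\alpha^+(u)=K_\alpha(0)/u+O(|u|^{-2})$ when $|\re u|\le1$ and $|\im u|$ is large. In the same region, and locally uniformly in $\alpha$, we thus have
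\begin{equation}\label{eqn.kDecay}
k_\alpha(u)\ll|u|^{-2}.
\end{equation}
Fourier inversion now gives, for $\sigma>1$,
\[Z_\alpha(s)=\frac1{2\pi i}\int_{(0)}k_\alpha(u)\zeta(s+u)\zeta(s-u)\dd u.\]
Choose $0<c<\min\{1/4,1-\re\alpha/2\}$. For $1<\sigma<1+c$ we move the contour to $\re u=c$, passing the pole at $u=s-1$. As $k_\alpha$ is even, the result is
\begin{equation}\label{eqn.Cont1}
Z_\alpha(s)=k_\alpha(1-s)\zeta(2s-1)+\frac1{2\pi i}\int_{(c)}k_\alpha(u)\zeta(s+u)\zeta(s-u)\dd u,
\end{equation}
and this integral is holomorphic for $|\sigma-1|<c$. For $1-c<\sigma<1$ we move the contour back, this time passing $u=1-s$, and find that
\begin{equation}\label{eqn.Cont2}
Z_\alpha(s)=2k_\alpha(1-s)\zeta(2s-1)+J_\alpha(s),\qquad J_\alpha(s)=\frac1{2\pi}\int_\R k_\alpha(ir)\zeta(s+ir)\zeta(s-ir)\dd r.
\end{equation}
By \eqref{eqn.kDecay} and (Z1), the integral $J_\alpha(s)$ converges locally uniformly for $0<\sigma<1$, so \eqref{eqn.Cont2} continues $Z_\alpha$ to this strip.

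These formulas show that $(s-1)(s-\alpha/2)Z_\alpha(s)$ is holomorphic in both variables for $\sigma>0$ and $\re\alpha<2$, and that
\begin{equation}\label{eqn.ZRes}
\Res_{s=1}Z_\alpha(s)=\frac{k_\alpha(0)}2=\frac2\alpha+2^\alpha\,\BB\Big(-\frac\alpha2,\frac12\Big),\qquad\Res_{s=\alpha/2}Z_\alpha(s)=2\alpha\zeta(\alpha-1),
\end{equation}
the latter for $\re\alpha>0$. Here $k_\alpha(0)$ is evaluated for $\alpha<0$ by integrating the two terms of $K_\alpha(y)=(2\cosh(y/2))^\alpha-e^{\alpha|y|/2}$ separately, and in general by analytic continuation. For real $\alpha$, inserting \eqref{eqn.kDecay} and (Z1) into \eqref{eqn.Cont1} and \eqref{eqn.Cont2} also gives
\begin{equation}\label{eqn.ZBound}
Z_\alpha(s)\ll|t|^{4/5}\qquad\text{for }\sigma\ge1/4,\ |t|\ge1.
\end{equation}

We need two special values. Undoing the summation over $Q$ which led to \eqref{eqn.Basic}, we have for $\sigma>1$ and real $\alpha<2$ that
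\[\frac{Z_\alpha(s)}{\zeta(2s)}=\sum_{Q\ge1}\big((Q+1)^\alpha-Q^\alpha\big)\sum_{\mathcal P_Q}(ab)^{-s-\alpha/2}.\]
If $\alpha<0$ and $s=1-\alpha/2$, the inner sum is $1$ and the right hand side is $-1$. If $\alpha<-2$ and $s=-\alpha/2$, the inner sum is $\sum_{q\le Q}\varphi(q)$ and the right hand side is $-\sum_q\varphi(q)q^\alpha=-\zeta(-\alpha-1)/\zeta(-\alpha)$. By analytic continuation in $\alpha$, we obtain the identities of meromorphic functions
\begin{equation}\label{eqn.Special}
Z_\alpha\Big(1-\frac\alpha2\Big)=-\zeta(2-\alpha)\quad(\re\alpha<2),\qquad Z_\alpha\Big(-\frac\alpha2\Big)=-\zeta(-\alpha-1)\quad(\re\alpha<0).
\end{equation}

From now on $\alpha$ is real and $0<|\alpha|<2$. The only possible poles of $G_\alpha$ on the positive real axis are at $1$, $|\alpha|/2$ and $1-\alpha/2$. If $\alpha\ne1$ then these points are distinct and the poles are at most simple, and by \eqref{eqn.ZRes} and \eqref{eqn.Special} the residues are $M(\alpha)$, $C(\alpha)$ and $-1$, respectively. If $\alpha=1$ then the last two points coincide at $1/2$. There $(s^2-1/4)\zeta(2s)$ takes the value $1/2$ and $Z$ has residue $2\zeta(0)=-1$, so $G$ has a simple pole with residue $-2=C(1)-1$. Together with \eqref{eqn.Mellin}, this proves the following.

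\begin{proposition}\label{prop.Mellin}
The function
\[\int_0^1\delta^{\alpha/2-1}R_\alpha(\delta)\,\delta^{s-1}\dd\delta=G_\alpha(s)-\frac{M(\alpha)}{s-1}-\frac{C(\alpha)}{s-|\alpha|/2}+\frac1{s-1+\alpha/2}\]
extends meromorphically to $\sigma>0$, where it has no real poles.
\end{proposition}

\section{Complex poles of the Mellin transform}\label{sec.Poles}

The remaining poles of $G_\alpha$ with $\sigma>0$ lie among the points $\rho/2$, but some of these may be cancelled by zeros of $Z_\alpha$. Let $n_\rho$ be the order of the pole of $G_\alpha$ at $\rho/2$, with $n_\rho=0$ if there is none, so that $0\le n_\rho\le m_\rho$. The goal of this section is to show that cancellation is rare.

\begin{proposition}\label{prop.Poles}
As $T\to\infty$, we have $\sum_{0<\gamma\le T}(m_\rho-n_\rho)=o(T\log T)$.
\end{proposition}

The idea, which goes back to the work of Bohr and Landau on $\zeta$ (see \cite[\S9.15]{Titc}), is that a function which is bounded on average, and not too small, has few zeros. We apply it to $A(s)=Z_\alpha(s)\chi(s)^{-2}$, which has the same zeros as $Z_\alpha$ in the upper half plane.

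Suppose that $1/16\le\sigma\le7/16$ and $T\le t\le2T$. By (Z1) and \eqref{eqn.kDecay}, the first term in \eqref{eqn.Cont2} contributes $O(T^{-3/2})$ to $A(s)$, and the part of $J_\alpha$ with $|r|>T/2$ contributes
\[\ll T^{2\sigma-1}\int_{T/2}^\infty r^{-1-\sigma+\eps}\dd r\ll T^{-1/2}.\]
Applying the functional equation to the rest gives
\begin{equation}\label{eqn.A}
A(s)=\frac1{2\pi}\int_{-T/2}^{T/2}k_\alpha(ir)\,\omega_r(s)\,\zeta(1-s+ir)\zeta(1-s-ir)\dd r+O(T^{-1/2}),
\end{equation}
where $\omega_r(s)=\chi(s+ir)\chi(s-ir)\chi(s)^{-2}\ll1$. From (Z2) and H\"older's inequality we deduce that, uniformly in $\sigma$,
\begin{equation}\label{eqn.AMean}
\int_T^{2T}|A(\sigma+it)|\dd t\ll T.
\end{equation}

Now take $\sigma=1/4$, and for $X\in\N$ let
\[P_X(t)=\frac1{2\pi}\int_\R k_\alpha(ir)\zeta_X(1-s+ir)\zeta_X(1-s-ir)\dd r=\sum_{a,b\le X}\frac{K_\alpha(\log(b/a))}{(ab)^{3/4-it}}.\]
Consider the mean value over $t\in[T,2T]$ of
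\[\big|\omega_r(s)\zeta(1-s+ir)\zeta(1-s-ir)-\zeta_X(1-s+ir)\zeta_X(1-s-ir)\big|.\]
It is $O_X(1)$, uniformly for $|r|\le T/2$. For each fixed $r$, by (Z1), (Z2) and the Cauchy--Schwarz inequality, its upper limit as $T\to\infty$ is $O(X^{-1/4})$, with an absolute implied constant. Since $k_\alpha(ir)$ is integrable, Fatou's lemma and \eqref{eqn.A} give
\begin{equation}\label{eqn.AApprox}
\limsup_{T\to\infty}\frac1T\int_T^{2T}|A(1/4+it)-P_X(t)|\dd t\ll X^{-1/4}.
\end{equation}

Fix $\eta\in(0,1)$, and choose $X$ so that the left hand side of \eqref{eqn.AApprox} is less than $\eta$. The constant term of the trigonometric polynomial $P_X$ is $K_\alpha(0)$, which has modulus $\kappa=|2^\alpha-1|>0$. We can therefore choose $U\ge1$ so that the mean of $P_X$ over any interval of length $U$ has modulus at least $3\kappa/4$. For large $T$, divide $[T+U,2T-U]$ into closed intervals $I$ of length $U$ and one shorter interval, and let $I^*$ be the open interval with the same center as $I$ and length $3U$. Call $I$ \emph{good} if
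\[\int_I|A(1/4+it)-P_X(t)|\dd t\le\frac{\kappa U}4\qquad\text{and}\qquad\int_{1/16}^{7/16}\int_{I^*}|A(\sigma+it)|\dd t\dd\sigma\le\frac U\eta.\]
By \eqref{eqn.AMean} and the choice of $X$, all but $O(\eta T/U)$ of the intervals are good. By (Z3), the number of zeros for which $\gamma/2$ lies in $[T,2T]$ but not in a good interval is therefore $O((\eta T+U)\log T)$, counting multiplicities. The implied constants here do not depend on $\eta$.

If $I$ is good, then $|A(1/4+it)|\ge\kappa/2$ for some $t\in I$. After a vertical translation, $A$ thus belongs to the family of holomorphic functions on a fixed open rectangle which have $L^1$ norm at most $U/\eta$, and which have modulus at least $\kappa/2$ somewhere on a fixed compact segment. By Montel's theorem this family is compact, and it does not contain the zero function. By Hurwitz's theorem its members have a bounded number of zeros in any given compact subset of the rectangle. Hence $A$ has $O_\eta(1)$ zeros with $1/8\le\sigma\le3/8$ and $t\in I$, counting multiplicities.

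Finally, $m_\rho-n_\rho$ is at most the order of vanishing of $A$ at $\rho/2$. Using (Z3) for the zeros with $|\beta-1/2|>1/4$, we conclude that
\[\sum_{T\le\gamma/2\le2T}(m_\rho-n_\rho)\le O(\eta T\log T)+O_\eta(T).\]
As $\eta$ is arbitrary, this sum is $o(T\log T)$, and Proposition \ref{prop.Poles} follows by summing over dyadic ranges.

\section{Moments of $\qm$}\label{sec.Mom}

We begin with the lower bound in Theorem \ref{thm.Mom}. By symmetry, at least half of the zeros counted by $N(T)$ have $\beta\ge1/2$. Proposition \ref{prop.Poles} therefore shows that $G_\alpha$ has a nonreal pole with $\sigma\ge1/4$. By Proposition \ref{prop.Mellin}, we may apply Lemma \ref{lem.Landau} to $f(\delta)=\pm\delta^{\alpha/2-1}R_\alpha(\delta)$. If $c$ is small enough then the conclusion of the lemma is false, so for each choice of sign there are arbitrarily small $\delta$ with $\pm R_\alpha(\delta)>c\delta^{3/4-\alpha/2}$. This is the required bound.

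If $R(\delta)\ll\delta^{1/4}$, then the same lemma, with $\alpha=1$ and $c$ large, shows that $n_\rho\le1$ whenever $\beta\ge1/2$. Every multiple zero with $\beta\ge1/2$ then satisfies $m_\rho\le2(m_\rho-n_\rho)$. Theorem \ref{thm.End}(a) now follows from Proposition \ref{prop.Poles} and the symmetry of the zeros.

For the upper bounds we move the contour in \eqref{eqn.Inv} to the left, to a path $\mathcal C$ in $\sigma\ge1/4$ on which, and to the right of which, (Z4) applies to $1/\zeta(2s)$. In this region $G_\alpha(s)\ll|t|^{-6/5+\eps}$ for $|t|\ge1$, by \eqref{eqn.ZBound}, so the shift is justified. If $\mathcal C$ meets the real axis at a point $\sigma_1$ which is not a pole, then the residue computation in Section \ref{sec.Mellin} gives
\begin{equation}\label{eqn.Shift}
R_\alpha(\delta)=\frac1{2\pi i}\int_{\mathcal C}G_\alpha(s)\delta^{1-\alpha/2-s}\dd s+O\big(\delta^{1-\alpha/2-\sigma_1}\big).
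\end{equation}
The last term accounts for any real poles in $(0,\sigma_1)$, and its implied constant depends only on $\alpha$.

First let $\mathcal C$ be the curve $\sigma=1/2-c_1/\log(|t|+2)$, for a suitably small $c_1>0$. The integral is then
\[\ll\delta^{(1-\alpha)/2}\int_2^\infty e^{-c_1L/\log t}\,t^{-6/5+\eps}\dd t,\]
and splitting the range at $t=\exp(\sqrt L)$ proves \eqref{eqn.NoRH}.

Now we use the Riemann hypothesis, and let $\mathcal C$ be the line $\sigma=1/4+\eta$, where $\eta=L^{-1/2+\eps}$. For small $\delta$ we have $\eta\le1/8$, and the line is at distance at least $\eta$ from $|\alpha|/2$ and $1-\alpha/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn.CS}
\int_\R|G_\alpha(s)|\dd t\ll\frac1\eta\left(\int_\R\frac{|Z_\alpha(s)|^2}{|s|^2}\dd t\right)^{1/2}\left(\int_\R\frac{\dd t}{|2s\zeta(2s)|^2}\right)^{1/2}.
\end{equation}
On this line, (Z1) and (Z2) give $\int_{-T}^T|\zeta(s)|^4\dd t\ll T^{2-4\eta}$ for $T\ge1$. It follows from Minkowski's inequality that
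\[\left(\int_{-T}^T|J_\alpha(s)|^2\dd t\right)^{1/2}\ll\int_\R\frac{(T+|r|)^{1-2\eta}}{1+r^2}\dd r\ll\frac{T^{1-2\eta}}\eta.\]
The other term in \eqref{eqn.Cont2} is $O(1/\eta)$. Summing over dyadic values of $T$, we see that the first integral on the right of \eqref{eqn.CS} is $O(\eta^{-3})$. For the second we use the formula
\[\frac1{2s\zeta(2s)}=\int_0^\infty\Big(\sum_{n\le e^u}\mu(n)\Big)e^{-2su}\dd u.\]
By Plancherel's theorem and (Z6),
\[\int_\R\frac{\dd t}{|2s\zeta(2s)|^2}\ll\int_0^\infty\exp\big(2u^{1/2+\eps}-4\eta u\big)\dd u\ll\eta^{-1}\exp\big(2L^{1/2+\eps}\big),\]
because $u^{1/2+\eps}\le L^{1/2+\eps}+\eta u$ for all $u\ge0$. Since $\delta^{-\eta}=\exp(L^{1/2+\eps})$, substituting into \eqref{eqn.Shift} yields
\[R_\alpha(\delta)\ll\delta^{3/4-\alpha/2}\,\eta^{-3}\exp\big(2L^{1/2+\eps}\big).\]
As $\eps$ is arbitrary, Theorem \ref{thm.Mom} is proved, and with it Theorem \ref{thm.EV}.

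\section{Exact formula for the expected value of $\qm$}\label{sec.Exact}

To prove Theorem \ref{thm.Exact} we must continue $Z$ to the left half plane and bound it there. It is convenient to work with the variable $w=1/2-s=\xi+i\tau$. For $\xi<-1/2$ we have
\[Z(1/2-w)=2\sum_{a\ge1}a^w\Big(\frac{a^{w-1}}2+\sum_{b>a}b^{w-1}\Big).\]
By the Abel--Plana formula, the expression in parentheses is equal to
\[a^w\left(-\frac1w+\int_0^\infty\frac{g(v)}{e^{2\pi av}-1}\dd v\right),\qquad\text{where}\quad g(v)=i\big((1+iv)^{w-1}-(1-iv)^{w-1}\big).\]
Therefore
\begin{equation}\label{eqn.AP}
Z(1/2-w)=-\frac{2\zeta(-2w)}w+2\int_0^\infty g(v)\sum_{m\ge1}\sum_{a\ge1}a^{2w}e^{-2\pi amv}\dd v.
\end{equation}
Locally uniformly in $w$, we have $g(v)\ll v$ for $v\le1$ and $g(v)\ll v^{\xi-1}$ for $v\ge1$. If $\xi\le\xi_0$, with $0<\xi_0<1/2$, then the double sum is $O(v^{-1-2\xi_0})$ for $v\le1$, and it decays exponentially as $v\to\infty$. Thus \eqref{eqn.AP} holds throughout $\xi<1/2$.

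For $\xi>0$ and $y>0$, Poisson summation gives Lipschitz's formula
\begin{equation}\label{eqn.Lip}
2\sum_{a\ge1}a^{2w}e^{-2\pi ay}=\lambda(w)\big(y^{-1-2w}+\psi(y)\big),
\end{equation}
where
\[\lambda(w)=\frac{2\Gamma(1+2w)}{(2\pi)^{1+2w}}\qquad\text{and}\qquad\psi(y)=\sum_{h\in\Z\setminus\{0\}}(y+ih)^{-1-2w}.\]
Using the series for $y\le1$ and \eqref{eqn.Lip} for $y\ge1$, we see that $\psi(y)\ll\min\{1,y^{-1-2\xi}\}$, locally uniformly in $w$. Hence $\sum_m|\psi(mv)|\ll\min\{v^{-1},v^{-1-2\xi}\}$, and
\[H(w)=\int_0^\infty g(v)\sum_{m\ge1}\psi(mv)\dd v\]
is holomorphic for $\xi>0$. Next, for $-1<\xi<0$ we have
\[\int_0^\infty(1\pm iv)^{w-1}v^{-1-2w}\dd v=e^{\pm i\pi w}\BB(-2w,1+w).\]
By the reflection formula and analytic continuation, it follows that
\[\int_0^\infty g(v)v^{-1-2w}\dd v=\tan(\pi w)\BB(w,1+w)\qquad\text{for }-1<\xi<1/2.\]
We insert these formulas into \eqref{eqn.AP}, for $0<\xi<1/2$, and use the functional equation in the forms
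\[\zeta(-2w)=-\lambda(w)\sin(\pi w)\zeta(1+2w),\qquad w\,\zeta(1-2w)=\pi\lambda(w)\cos(\pi w)\zeta(2w).\]
The outcome is that
\begin{equation}\label{eqn.Left}
Z(1/2-w)=\lambda(w)V(w)\qquad\text{and}\qquad G(1/2-w)=\frac{V(w)}{\pi(w-1)\cos(\pi w)\zeta(2w)},
\end{equation}
with
\[V(w)=\zeta(1+2w)\left(\frac{2\sin(\pi w)}w+\tan(\pi w)\BB(w,1+w)\right)+H(w).\]
This is meromorphic for $\xi>0$, so $Z$ and $G$ are now defined on all of $\CC$.

The main point is the estimate
\begin{equation}\label{eqn.HBound}
H(w)\ll e^{\pi|\tau|}\qquad\text{uniformly for }\xi\ge2.
\end{equation}
For fixed $w$ in this range we have $\sum_{m\ge1}\sum_{h\ne0}|mv+ih|^{-1-2\xi}\ll\min\{v^{-1},v^{-2\xi}\}$, so we may integrate term by term and write
\[H(w)=\sum_{m\ge1}\sum_{h\ne0}I(m,h),\qquad I(m,h)=\int_0^\infty g(v)(mv+ih)^{-1-2w}\dd v.\]
It is enough to show that $I(m,h)\ll e^{\pi|\tau|}m^{-2}|h|^{-3}$, with an absolute constant. By complex conjugation we may assume that $h>0$, and there are two cases.

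\begin{enumerate}[itemsep=.1in]
\item[(I)] Suppose that $h\le m$. Put $mv=h\tan\theta$, so that $v\le\tan\theta$. From the formula $g(v)=(1-w)\int_{-v}^v(1+iy)^{w-2}\dd y$ we have
\[|g(v)|\le2|w|\,\frac hm\,\tan\theta\,(\cos\theta)^{2-\xi}e^{|\tau|\theta}.\]
Also, $mv+ih$ has modulus $h/\cos\theta$ and argument $\pi/2-\theta$, so that
\[\big|(mv+ih)^{-1-2w}\big|\le\Big(\frac{\cos\theta}h\Big)^{1+2\xi}e^{|\tau|(\pi-2\theta)}.\]
Together these give
\[|I(m,h)|\le\frac{2|w|e^{\pi|\tau|}}{m^2h^{2\xi-1}}\int_0^{\pi/2}\sin\theta\,(\cos\theta)^\xi e^{-|\tau|\theta}\dd\theta.\]
The last integral is at most $1/\max\{\xi,|\tau|\}\ll1/|w|$, as required.

\item[(II)] Suppose that $h>m$. We treat the two terms of $g$ separately. Since $1+iv$ and $mv+ih$ both have arguments in $[0,\pi/2]$, the first term contributes at most
\[e^{\pi|\tau|}\int_0^\infty|1+iv|^{\xi-1}|mv+ih|^{-1-2\xi}\dd v.\]
The function $(1-iv)^{w-1}(mv+ih)^{-1-2w}$ is holomorphic for $v$ in the closed first quadrant, where it is $O_{w,m,h}(|v|^{-2-\xi})$ at infinity. Rotating the path to the positive imaginary axis, we find that the second term contributes at most
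\[e^{\pi|\tau|}\int_0^\infty(1+v)^{\xi-1}(mv+h)^{-1-2\xi}\dd v.\]
Both integrands decrease as $\xi$ increases, so we may replace $\xi$ by $2$ to get
\[e^{-\pi|\tau|}|I(m,h)|\ll\int_0^\infty\frac{1+v}{(mv+h)^5}\dd v\ll\frac1{mh^4}+\frac1{m^2h^3}\ll\frac1{m^2h^3}.\]
\end{enumerate}

This establishes \eqref{eqn.HBound}. For $\xi\ge2$ we also have $|\BB(w,1+w)|\le1$. If in addition $w$ is at distance at least $1/4$ from $\Z+1/2$, then $V(w)\ll e^{\pi|\tau|}\ll|\cos(\pi w)|$, and \eqref{eqn.Left} gives
\begin{equation}\label{eqn.GFar}
G(1/2-w)\ll1/|w|.
\end{equation}

Next consider the region $-1\le\xi\le2$, $|\tau|\ge1$. The estimates which gave the convergence of \eqref{eqn.AP} for $-1\le\xi\le1/4$, and of $H$ for $1/4\le\xi\le2$, hold with implied constants of size $e^{O(|\tau|)}$. Hence $Z(1/2-w)\ll e^{O(|\tau|)}$ in this region. The same function is bounded on $\xi=-1$, and by \eqref{eqn.Left}, \eqref{eqn.HBound} and Stirling's formula it is $O(|\tau|^{9/2})$ on $\xi=2$. By the Phragm\'en--Lindel\"of principle it is $O(|\tau|^{3(\xi+1)/2})$ in between. When $2|\tau|=T_n$, (Z5) and (Z1) give $1/\zeta(1-2w)\ll T_n^{\min\{0,1/2-2\xi\}+\eps}$. The sum of the two exponents is largest at $\xi=1/4$, and so
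\begin{equation}\label{eqn.GNear}
G(1/2-w)\ll T_n^{15/8-2+\eps}\qquad\text{for }-1\le\xi\le2,\ 2|\tau|=T_n.
\end{equation}

The poles of $G$ with $\sigma\le0$ can be read off from \eqref{eqn.Left}. There is none at $w=1$, because $g$ vanishes identically there and so $V(1)=0$. At $w=1/2$, the function $V$ has a simple pole with residue $-\zeta(2)\BB(1/2,3/2)/\pi=-\pi^2/12$, while the denominator in \eqref{eqn.Left} takes the value $\pi^2/4$. In the variable $s=1/2-w$, this means that $G$ has a simple pole at $s=0$ with residue $1/3$. The only other poles are at $s=-j$, for $j\in\N$. They have order at most two, and by \eqref{eqn.GFar} and Cauchy's estimate their coefficients satisfy $a_j,b_j\ll1/j$. The residue of $G(s)\delta^{1/2-s}$ at $s=-j$ is $(a_jL+b_j)\delta^{j+1/2}$.

Now fix $\delta\in(0,1)$, and integrate $G(s)\delta^{1/2-s}$ around the rectangle with vertices $3/2\pm iT_n/2$ and $1/2-\ell\pm iT_n/2$, where $\ell\ge2$ is an integer. By \eqref{eqn.GFar}, the integral over the left side tends to zero as $\ell\to\infty$. By \eqref{eqn.GFar} and \eqref{eqn.GNear}, the horizontal sides contribute $O_\delta(T_n^{-1/8+\eps})$, uniformly in $\ell$. By \eqref{eqn.Inv}, the integral over the right side tends to $2\pi i(\EE[\qm]-1)$ as $n\to\infty$. We saw in Section \ref{sec.Mellin} that the residues at $s=1$ and $s=1/2$ are $(16/\pi^2)\delta^{-1/2}$ and $-2$. Letting $\ell\to\infty$ and then $n\to\infty$, we arrive at Theorem \ref{thm.Exact}.

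It remains to prove Theorem \ref{thm.End}(b). The term in Theorem \ref{thm.Exact} corresponding to a simple zero $\rho$ is
\[\frac{2Z(\rho/2)}{(\rho^2-1)\zeta'(\rho)}\,\delta^{(1-\rho)/2}.\]
The Riemann hypothesis implies that $\zeta(1/4+it)\ll(1+|t|)^{1/4+\eps}$ (see \cite[\S14.2]{Titc}), so \eqref{eqn.Cont2} gives $Z(\rho/2)\ll|\gamma|^{1/2+\eps}$. The term above is therefore $O(\delta^{1/4}|\gamma|^{-3/2+\eps}|\zeta'(\rho)|^{-1})$. Under the hypothesis of (b), partial summation shows that the sum over zeros converges absolutely and is $O(\delta^{1/4})$. The terms which follow it in Theorem \ref{thm.Exact} add up to $O(\delta^{1/2})$ as $\delta\to0$, and this finishes the proof.

\end{document}
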